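\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hc}{\widehat{\chi_{\Omega}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}
\title[Sets with the discrepancy of a ball]{Irregularities of distribution and the sets that have the discrepancy of a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Brandolini, L. Colzani, and G. Travaglini extended the lower bound $N^{1-1/d}$ for the mean square discrepancy from balls to smooth convex bodies with finite order of contact. We prove this bound for every bounded domain with $C^{1,1}$ boundary, convex or not, and we characterize the sets of finite perimeter for which it holds. A centrally symmetric convex body satisfies it if and only if its Gaussian curvature is bounded in a weak sense. We also find the optimal exponent for $C^{1,\alpha}$ boundaries. The lower bounds come from an inequality between the Fourier transform of an arbitrary bounded set and the volumes of its caps.
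\end{abstract}
\maketitle

\section{Introduction}

Our starting point is a theorem of W. Schmidt \cite{Sch}, H. Montgomery \cite{Mon}, and J. Beck \cite{Beck}. To state it, let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded measurable set of positive volume $|\Omega|$. For an interval $I\subset[0,1]$ put
\[
\D_I(N)=\inf_{z_1,\dots,z_N\in\T^d}\int_I\int_{\T^d}\Big|\sum_{j=1}^N\sum_{k\in\Z^d}\chi_{x+r\Omega}(z_j+k)-Nr^d|\Omega|\Big|^2dx\,dr,
\]
and write $\D=\D_{[0,1]}$. The sum over $k$ serves to regard $x+r\Omega$ as a subset of the torus $\T^d=\R^d/\Z^d$. The letters $c,C$ denote positive constants, which may depend on $\Omega$ and may change from line to line.

\begin{theorem}\label{ball}
If $\Omega$ is a ball of diameter less than $1$, then $\D(N)\ge cN^{1-1/d}$.
\end{theorem}

No set of finite perimeter can have a larger order of growth; this well-known fact is contained in Lemma \ref{points} below. The order can be much smaller: for a cube it is $\log^{d-1}N$, see \cite{Roth,Dr2}. M. Drmota \cite{Dr1} extended Theorem \ref{ball} to smooth convex bodies with positive curvature, and L. Brandolini, L. Colzani, and G. Travaglini \cite{BCT} allowed the curvature to vanish.

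\begin{theorem}\label{BCT}
If $\Omega\subset\T^d$ is a convex body whose boundary is smooth and has finite order of contact with every tangent line, then $\D(N)\ge cN^{1-1/d}$.
\end{theorem}

In the plane, Brandolini and Travaglini \cite{BT} had proved lower bounds in terms of chords. These give $N^{1/2}$ for convex bodies with $C^{1,1}$ boundary, and $N^{\alpha/(1+\alpha)}$ for those with $C^{1,\alpha}$ boundary. They also constructed bodies with exponents between $2/5$ and $1/2$. T. Beretti \cite{Ber} showed that the exponent may oscillate, and R. Bramati, L. Brandolini, and A. Monguzzi \cite{BBM} obtained an intermediate exponent in higher dimensions under anisotropic assumptions on $\hc$.

\medskip

Our first result removes both the convexity and the finite order of contact from Theorem \ref{BCT}, and determines how much smoothness is needed.

\begin{theorem}\label{holder}
Let $0<\alpha\le1$ and let $\Omega\subset\R^d$ be a bounded domain with $C^{1,\alpha}$ boundary. Then, for every $N$,
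\[
\D(N)\ge c\,N^{\frac{2\alpha}{1+\alpha}\left(1-\frac1d\right)}.
\]
For every $d$ and $\alpha$ there is a centrally symmetric convex body with $C^{1,\alpha}$ boundary for which the reverse inequality also holds for every $N$, with another constant.
\end{theorem}

In particular, given a $C^{1,1}$ domain and $N$ points, some copy $x+r\Omega$ has discrepancy at least $cN^{1/2-1/(2d)}$.

Smoothness is not necessary for the bound $N^{1-1/d}$, and we ask for which sets this bound holds. Let $\Sigma_{d-1}$ be the unit sphere and $\sigma$ its surface measure. For $\Theta\in\Sigma_{d-1}$ and $h>0$ define the volume of a cap by
\[
V(\Theta,h)=\big|\{x\in\Omega: x\cdot\Theta>b(\Theta)-h\}\big|,\qquad b(\Theta)=\operatorname*{ess\,sup}_{x\in\Omega}x\cdot\Theta .
\]
If $\Omega$ has finite perimeter, for instance if it is convex, let $S$ be its surface area measure: $S(E)$ is the area of the part of the reduced boundary where the outward normal belongs to $E\subset\Sigma_{d-1}$. Finally, for $\xi\in\R^d$ put
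\[
\hc(\xi)=\int_\Omega e^{-2\pi i\xi\cdot x}dx,\qquad w_I(\xi)=\int_I r^{2d}|\hc(r\xi)|^2dr,\qquad w=w_{[0,1]}.
\]
The following is the main result of the paper.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a bounded set of positive volume and finite perimeter. Consider the following conditions, each meant to hold for some $c>0$.
\begin{itemize}
\item[(C)] $V(\Theta,h)+V(-\Theta,h)\ge ch^{(d+1)/2}$ for all $\Theta\in\Sigma_{d-1}$ and $0<h\le1$.
\item[(D)] $\D(N)\ge cN^{1-1/d}$ for all $N$.
\item[(F)] For some integer $K\ge1$, $w(Kn)\ge c|n|^{-d-1}$ for all $n\in\Z^d\setminus\{0\}$.
\item[(S)] $S(E)+S(-E)\ge c\,\sigma(E)$ for all Borel sets $E\subset\Sigma_{d-1}$.
\end{itemize}
Then
\[
\mathrm{(C)}\Longrightarrow\mathrm{(D)}\Longleftrightarrow\mathrm{(F)}\Longrightarrow\mathrm{(S)},
\]
and if \textup{(S)} fails, then $\D(N)=o(N^{1-1/d})$.

If $\Omega$ is a convex body, and either $\Omega$ is centrally symmetric or $d=2$, then the four conditions are equivalent.

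For every convex body, \textup{(C)} implies $\D_I(N)\ge c_IN^{1-1/d}$ for every interval $I\subset[0,1]$ of positive length.
\end{theorem}

For a smooth convex body with positive Gaussian curvature, the density of $S$ is the reciprocal of the curvature. Thus (S) is a weak upper bound for the curvature at one of two opposite points. For example, the unit ball of $\ell^p$ satisfies (D) exactly when $2\le p<\infty$.

One may hope that one of the two geometric conditions characterizes (D) among all convex bodies. Neither does.

\begin{theorem}\label{examples}
For every $d\ge3$ there is a convex body that satisfies \textup{(S)} but not \textup{(D)}. For every $d\ge4$ there is a convex body that satisfies \textup{(D)} but not \textup{(C)}.
\end{theorem}

We have not decided whether (D) implies (C) for non-symmetric convex bodies in dimension three.

As in \cite{BCT}, the lower bounds combine estimates for the Fourier transform, stated in Section \ref{geom}, with a lemma of Cassels and Montgomery. The necessity of (F) and (S) rests on a construction of points that turns a single small value of $w$ into small discrepancy.

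\section{Geometric estimates for the Fourier transform}\label{geom}

In \cite{BCT}, an average of $|\hc|^2$ is bounded from below by applying Parseval's identity to a finite difference of the parallel section function, and then discarding the low and high frequencies. That step uses the upper bounds of J. Bruna, A. Nagel, and S. Wainger \cite{BNW}, which require finite order of contact. The next estimate uses no upper bound, and holds for every set.

\begin{theorem}\label{caps}
There is $c>0$, depending only on $d$, such that for every bounded measurable set $\Omega$, every $\Theta\in\Sigma_{d-1}$, and every $\rho>0$,
\[
w(\rho\Theta)\ge c\,V(\Theta,\rho^{-1})^2.
\]
\end{theorem}

For convex bodies the average may be taken over any interval.

\begin{theorem}\label{capsI}
Let $I\subset[0,\infty)$ be a bounded interval of positive length. There is $c>0$, depending only on $d$ and $I$, such that for every convex body $\Omega$, every $\Theta\in\Sigma_{d-1}$, and every $\rho>0$,
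\[
w_I(\rho\Theta)\ge c\,V(\Theta,\rho^{-1})^2.
\]
\end{theorem}

A cap of a convex body contains the cone over its base. Hence Theorem \ref{capsI} extends the estimate of \cite{BCT} by parallel sections to all convex bodies and all intervals of dilations.

In the opposite direction, the failure of (S) produces small values of $w$ at every large scale.

\begin{theorem}\label{small}
Let $\Omega$ be bounded with finite perimeter, and assume that \textup{(S)} fails. Then, for every integer $K\ge1$,
\[
\lim_{\rho\to\infty}\rho^{d+1}\min\{w(Km): m\in\Z^d,\ \rho<|m|<2\rho\}=0 .
\]
\end{theorem}

This follows from an asymptotic formula for $|\hc|^2$ of the kind studied in \cite{BG,Her}. We deduce it from two standard properties of sets of finite perimeter (see \cite{Gal}): for every $y\in\R^d$,
\begin{gather}
\|\chi_\Omega(\cdot+y)-\chi_\Omega\|_1\le S(\Sigma_{d-1})\,|y|,\label{bv1}\\
\lim_{h\to0^+}h^{-1}\|\chi_\Omega(\cdot+hy)-\chi_\Omega\|_1=\int_{\Sigma_{d-1}}|y\cdot\Theta|\,dS(\Theta).\label{bv2}
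\end{gather}

\section{Proof of Theorems \ref{caps}, \ref{capsI}, and \ref{small}}

For a Schwartz function $\phi$ on $\R$ and $b=b(\Theta)$, Fourier inversion gives
\begin{equation}\label{test}
\int_\Omega\phi\big(\rho(b-x\cdot\Theta)\big)dx=\int_\R\widehat\phi(r)e^{2\pi ir\rho b}\,\hc(r\rho\Theta)\,dr .
\end{equation}
The left-hand side involves only the values of $\phi$ on $[0,\infty)$. We use the values on the negative half-line to impose conditions on $\widehat\phi$. Test functions with vanishing moments, in the form of finite differences, play a similar role in \cite{CMS,BCT}.

\begin{proof}[Proof of Theorem \ref{caps}]
Let $\phi_0\ne0$ satisfy $\widehat{\phi_0}\in C_c^\infty(-\frac12,\frac12)$, and put $\omega=|\phi_0|^2*|\phi_0|^2$. Since $\phi_0$ has isolated zeros, $\omega$ is a strictly positive Schwartz function, and $\widehat\omega$ is supported in $[-1,1]$. Let $P$ be the monic polynomial of degree $d$ that is orthogonal in $L^2(\omega\,dt)$ to all polynomials of lower degree. Choose $t_0$ so that $P>0$ on $[t_0,\infty)$, and set $\phi(t)=(P\omega)(t+t_0)$.

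Then $\phi>0$ on $[0,\infty)$, $\widehat\phi$ is supported in $[-1,1]$, and $|\widehat\phi(r)|\le C|r|^d$ because the moments of $P\omega$ of order less than $d$ vanish. As $|\hc|$ is even, \eqref{test} yields
\[
V(\Theta,\rho^{-1})\min_{[0,1]}\phi\le 2C\int_0^1r^d|\hc(r\rho\Theta)|\,dr\le2C\,w(\rho\Theta)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{dense}
Let $J$ be a bounded, non-empty open interval and let $\varepsilon>0$. There is $\phi$ with $\widehat\phi\in C_c^\infty(J)$ and $|\phi(t)-e^{-t}|\le\varepsilon(1+t)^{-d-1}$ for $t\ge0$.
\end{lemma}

\begin{proof}
It suffices to show that the functions $(1+t)^{d+1}\phi(t)$ with $\widehat\phi\in C_c^\infty(J)$ are dense in $C_0[0,\infty)$. Suppose that a finite complex measure $\mu$ on $[0,\infty)$ annihilates them. The function $F(r)=\int e^{2\pi irt}d\mu(t)$ is bounded and continuous in the closed upper half-plane, and holomorphic in its interior. It satisfies $\big(1+\frac1{2\pi i}\frac{d}{dr}\big)^{d+1}F=0$ on $J$ in the sense of distributions. Hence $F(r)=Q(r)e^{-2\pi ir}$ on $J$, with $Q$ a polynomial. By the reflection principle this identity holds in the whole upper half-plane. Since $F$ is bounded, $Q=0$, and so $\mu=0$.
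\end{proof}

\begin{proof}[Proof of Theorem \ref{capsI}]
Write $V=V(\Theta,\rho^{-1})$. Contracting $\Omega$ towards a point where $x\cdot\Theta=b$, we see that $V(\Theta,t\rho^{-1})\le t^dV$ for $t\ge1$. A dyadic decomposition then gives
\[
\int_\Omega\big(1+\rho(b-x\cdot\Theta)\big)^{-d-1}dx\le(1+2^{d+1})V .
\]
Take $\phi$ from Lemma \ref{dense}, with $J$ the interior of $I$ and $\varepsilon=(2e)^{-1}(1+2^{d+1})^{-1}$. The left-hand side of \eqref{test} has modulus at least $V/(2e)$, and the right-hand side has modulus at most $Cw_I(\rho\Theta)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We first show that, for every even $g\in C_c^\infty(\R^d\setminus\{0\})$,
\begin{equation}\label{asym}
\lim_{\rho\to\infty}\rho\int_{\R^d}g(\xi/\rho)|\hc(\xi)|^2d\xi=\frac1{2\pi^2}\int_{\Sigma_{d-1}}\int_0^\infty g(s\Theta)\frac{ds}{s^2}\,dS(\Theta).
\end{equation}
Since $g(0)=0$, we have $g(\xi)=-2\int\widehat g(y)\sin^2(\pi y\cdot\xi)\,dy$. By Plancherel's theorem, the expression under the limit equals
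\[
-\frac12\int\widehat g(y)\,\rho\,\|\chi_\Omega(\cdot+y/\rho)-\chi_\Omega\|_1\,dy .
\]
By \eqref{bv1} it is bounded for $\rho>0$. Now \eqref{asym} follows from \eqref{bv2}, dominated convergence, and the identity $|t|=2\pi^{-2}\int_0^\infty\sin^2(\pi st)s^{-2}ds$.

Let $\varepsilon>0$. Since (S) fails, there is a real, even, smooth function $\psi_0$ on $\Sigma_{d-1}$ with $\int\psi_0^2d\sigma=1$ and $\int\psi_0^2dS<\varepsilon$. Fix a real non-zero $\psi_1\in C_c^\infty(1,2)$ and put $\psi(\xi)=\psi_0(\xi/|\xi|)\psi_1(|\xi|)$. For $0<r\le1$ define $f_r$ by $\widehat{f_r}(\xi)=\psi(\xi/\rho)\widehat{\chi_{r\Omega}}(\xi)$.

Outside a ball that depends only on $\Omega$ we have $|f_r(x)|\le C_\psi\rho^{-1}|x|^{-d-1}$. Parseval's identity for the periodization of $f_r$ therefore gives
\[
\sum_{n\in\Z^d}|\widehat{f_r}(n)|^2\le C\|f_r\|_2^2+C_\psi\rho^{-2},
\]
with $C$ independent of $\psi$. Moreover, $\rho\|f_r\|_2^2$ is $r^{d-1}$ times the expression under the limit in \eqref{asym}, with $g=\psi^2$ and with $r\rho$ in place of $\rho$. Integrating in $r$, we obtain
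\[
\limsup_{\rho\to\infty}\rho\sum_{n\in\Z^d}\psi(n/\rho)^2w(n)\le C\varepsilon .
\]
Replace $\rho$ by $K\rho$ and keep only the terms $n=Km$. Since $\rho^{-d}\sum_m\psi(m/\rho)^2$ tends to $\int\psi^2$, which depends only on $\psi_1$, the upper limit of the quantity in the theorem is at most $C\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $\E(n)=\sum_{j=1}^Ne^{2\pi in\cdot z_j}$. By Parseval's identity,
\begin{equation}\label{parseval}
\D_I(N)=\inf_{z_1,\dots,z_N}\sum_{n\ne0}w_I(n)|\E(n)|^2 .
\end{equation}
We need three lemmas. The first is the argument of Cassels and Montgomery (see \cite[Ch.~5]{Mon}).

\begin{lemma}\label{CM}
For every integer $K\ge1$,
\[
\D_I(N)\ge N^2\min\big\{w_I(Kn): n\in\Z^d,\ 0<|n|\le\sqrt d\,(2N)^{1/d}\big\}.
\]
\end{lemma}

\begin{proof}
Let $H=\lceil(2N)^{1/d}\rceil$. The product Fej\'er kernel $F_H$ is non-negative and $F_H(0)=H^d$. Its Fourier coefficients lie in $[0,1]$ and vanish unless $|n|_\infty<H$. Hence
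\[
\sum_{|n|_\infty<H}|\E(Kn)|^2\ge\sum_{j,l}F_H(Kz_j-Kz_l)\ge NH^d\ge2N^2 .
\]
The term $n=0$ equals $N^2$, and the lemma follows from \eqref{parseval}.
\end{proof}

The second lemma combines anisotropic lattices, used for upper bounds in \cite{BT,BBM}, with random displacements in the spirit of jittered sampling (see \cite{BC}).

\begin{lemma}\label{points}
Let $\Omega$ be bounded with finite perimeter. For $N\ge1$ and $m\in\Z^d\setminus\{0\}$ put $T=(N/|m|)^{1/(d-1)}$. Then
\[
\D(N)\le N^2\sum_{0<|k|<T/|m|}w(km)+C\,\frac NT,
\]
where $k$ ranges over the integers and $C$ depends only on $\Omega$. In particular, $\D(N)\le CN^{1-1/d}$.
\end{lemma}

\begin{proof}
The periodizations of the functions $\chi_{r\Omega}$, $0<r\le1$, are uniformly bounded. So Parseval's identity and \eqref{bv1} give
\begin{equation}\label{sums}
\sum_nw(n)\le C,\qquad\sum_nw(n)\sin^2(\pi n\cdot y)\le C|y|.
\end{equation}
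Independent uniformly distributed points show that $\D(N)\le CN$. We may thus assume $T\ge4d$.

Let $v_1,\dots,v_{d-1}$ be an orthonormal basis of $m^\perp$, and choose $b_i\in\Z^d$ with $|b_i-(T-d)v_i|\le\sqrt d/2$. Let $B$ be the linear map of $m^\perp$ that sends $v_i$ to the orthogonal projection of $b_i$. Then $\|B-(T-d)\mathrm{Id}\|\le d$, so the singular values of $B$ lie in $[T-2d,T]$. The lattice $\Lambda\subset\Z^d$ generated by $m,b_1,\dots,b_{d-1}$ has index $N'=|m||\det B|$, and
\[
0\le N-N'\le2d^2N/T,\qquad |n|\ge T/2\quad\text{for }n\in\Lambda\setminus\Z m .
\]
The annihilator of $\Lambda$ in $\T^d$ consists of $N'$ points, whose exponential sum is $N'\chi_\Lambda(n)$.

Fix a Schwartz probability density $\kappa$ on $\R^d$ with $\widehat\kappa$ supported in $\{|\xi|<1/2\}$. Displace the $N'$ points by independent copies of $Y/T$, where $Y$ has density $\kappa$, and add $N-N'$ independent uniformly distributed points. For $n\ne0$,
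\[
\mathbb E|\E(n)|^2=(N')^2|\widehat\kappa(n/T)|^2\chi_\Lambda(n)+N'\big(1-|\widehat\kappa(n/T)|^2\big)+N-N'.
\]
The first term is at most $N^2$, and it vanishes unless $n=km$ with $|k||m|<T/2$. Also,
\[
1-|\widehat\kappa(n/T)|^2=2\,\mathbb E\sin^2\big(\pi n\cdot(Y-Y')/T\big),
\]
where $Y'$ is an independent copy of $Y$. By \eqref{sums}, the last two terms contribute at most $CN/T$ to \eqref{parseval}. This proves the first assertion. For the second, take $|m|=\lceil N^{1/d}\rceil$, so that the sum over $k$ is empty.
\end{proof}

The third lemma is a version of Aleksandrov's estimate for the sections of a convex function with bounded Monge--Amp\`ere measure (see \cite{Gut}).

\begin{lemma}\label{alex}
Let $\Omega$ be a convex body with $S\ge c\,\sigma$. Then $V(\Theta,h)\ge ch^{(d+1)/2}$ for all $\Theta$ and $0<h\le1$.
\end{lemma}

\begin{proof}
We may assume that $h$ is small. Let $Q=\{x\in\Omega:x\cdot\Theta\ge b-h\}$, and let $x_0\in\Omega$ satisfy $x_0\cdot\Theta=b$. Contracting $\Omega$ towards $x_0$, we see that $Q$ contains a ball of radius $\gamma h$, where $\gamma\le1/2$ depends only on $\Omega$. By the divergence theorem,
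\begin{equation}\label{area}
\mathcal H^{d-1}(\partial Q)\le\frac{d|Q|}{\gamma h}.
\end{equation}
This does not use the assumption on $S$.

By John's theorem, $Q$ lies in a rectangular box with sides $a_1,\dots,a_d$ such that $a_1\cdots a_d\le C|Q|$. Necessarily $a_i\ge2\gamma h$. In coordinates parallel to the sides, let
\[
R=\{\eta:|\eta_i|\le\gamma h/(da_i),\ i=1,\dots,d\}.
\]
Then $|R|\ge ch^d/|Q|$. For $\eta\in R$ and $x\in Q$ we have $|\eta|\le1/2$ and $|\eta\cdot(x-x_0)|\le h/2$. Hence $(\Theta+\eta)\cdot(x-x_0)<0$ on the base of the cap $Q$, and by convexity also on $\Omega\setminus Q$.

Let $E$ be the set of directions of the vectors in $\Theta+R$. We have just shown that every boundary point with outward normal in $E$ lies on $\partial Q$. Since $\Theta+R$ lies in the ball of radius $3/2$, we have $|R|\le C\sigma(E)$. Therefore
\[
\frac{h^d}{|Q|}\le C\sigma(E)\le CS(E)\le C\,\frac{|Q|}h.\qedhere
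\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $w$ is even, (C) and Theorem \ref{caps} give (F) with $K=1$. Lemma \ref{CM} shows that (F) implies (D). For a convex body the same argument, with Theorem \ref{capsI}, gives the assertion about $\D_I$.

A change of variables shows that $w(t\xi)\le t^{-2d-1}w(\xi)$ for $0<t\le1$. Let $K\ge1$ be an integer, let $m\in\Z^d\setminus\{0\}$, and suppose that
\begin{equation}\label{range}
2^{-d}K^{d-1}|m|^d\le N\le K^{d-1}|m|^d .
\end{equation}
In Lemma \ref{points} we then have $\frac12(KN)^{1/d}\le T\le K|m|$, and $w(km)\le K^{2d+1}w(Km)$ for every term of the sum. Hence
\begin{equation}\label{key}
\frac{\D(N)}{N^{1-1/d}}\le C_K|m|^{d+1}w(Km)+CK^{-1/d},
\end{equation}
where $C$ does not depend on $K$, and neither constant depends on $m$ or $N$.

Assume (D), and fix $K$ so large that $CK^{-1/d}$ is less than half the constant in (D). Applying \eqref{key} to each $m\ne0$, with $N=\lfloor K^{d-1}|m|^d\rfloor$, we obtain (F).

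Assume that (S) fails, and fix $K$. For large $N$ put $\rho=(N/K^{d-1})^{1/d}$. Every $m$ with $\rho<|m|<2\rho$ satisfies \eqref{range}. By Theorem \ref{small} and \eqref{key},
\[
\limsup_{N\to\infty}N^{-1+1/d}\D(N)\le CK^{-1/d}.
\]
As $K$ is arbitrary, $\D(N)=o(N^{1-1/d})$. In particular, (D) implies (S).

It remains to deduce (C) from (S) in the two special cases. For a centrally symmetric convex body $S$ is even, and Lemma \ref{alex} applies. If $d=2$, the difference body $\Omega-\Omega$ has surface area measure $E\mapsto S(E)+S(-E)$ (see \cite{Schn}), so Lemma \ref{alex} applies to it. Let $Q_\pm$ be the caps of $\Omega$ of height $h$ in the directions $\pm\Theta$. The cap of $\Omega-\Omega$ of height $h$ in the direction $\Theta$ is contained in $Q_+-Q_-$. Thus, by \eqref{area}, for small $h$,
\[
ch^{3/2}\le h(\operatorname{diam}Q_++\operatorname{diam}Q_-)\le C(|Q_+|+|Q_-|).\qedhere
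\]
\end{proof}

\section{Proof of Theorem \ref{holder}}

Put $q=d(1+\alpha)/(d+\alpha)$. Then $1<q<1+\alpha$, and the exponent in Theorem \ref{holder} is $2-2/q$. The number $q$ appears in the work of V. Lebedev \cite{Leb} on the $L^p$ integrability of $\hc$ for $C^{1,\alpha}$ domains.

\begin{proof}[Proof of the lower bound]
Let $x_0\in\partial\Omega$ satisfy $x_0\cdot\Theta=b(\Theta)$. The outward normal at $x_0$ is $\Theta$, so $\Omega$ contains the set
\[
\{x_0+y-t\Theta:\ y\perp\Theta,\ C|y|^{1+\alpha}<t<c\},
\]
with constants independent of $\Theta$. Hence $V(\Theta,h)\ge ch^{1+(d-1)/(1+\alpha)}=ch^{d/q}$ for $0<h\le1$. Theorem \ref{caps} gives $w(n)\ge c|n|^{-2d/q}$, and Lemma \ref{CM} gives $\D(N)\ge cN^{2-2/q}$.
\end{proof}

For $\alpha=1$ the upper bound follows from Lemma \ref{points}. Let $0<\alpha<1$ and $\tau=2^{-1/\alpha}$. Consider the symmetric Cantor set in $[0,1]$ whose $j$-th stage consists of $2^j$ intervals of length $\tau^j$. Let $g$ be the even function with $g(0)=0$ such that $g'$ is the associated Cantor function on $[0,1]$ and $g'=1$ on $[1,\infty)$. Then $g$ is convex and of class $C^{1,\alpha}$, and $g(t)=|t|-\frac12$ for $|t|\ge1$. Set
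\[
\Omega=\{x\in\R^d: g(x_1)+\dots+g(x_d)\le d\}.
\]
This is a centrally symmetric convex body with $C^{1,\alpha}$ boundary. It lies in $J^d$, where $J=[-d-\frac12,d+\frac12]$. Define
\[
L(s,\lambda)=\inf_{\delta>0}\Big(\big|\{t\in J:|s+\lambda g'(t)|\le\delta\}\big|+\delta^{-1}\Big).
\]
Observe that $L\le|J|$, that $L(s,-\lambda)=L(s,\lambda)$, and that $L(rs,r\lambda)\le r^{-1}L(s,\lambda)$ for $0<r\le1$.

\begin{lemma}\label{oneD}
For $1<p<1+\alpha$ and $\lambda\in\R$,
\[
\sum_{s\in\Z}L(s,\lambda)^p\le C_p(1+|\lambda|)^{1-p/(1+\alpha)}.
\]
\end{lemma}

\begin{proof}
Let $j\ge0$, and suppose that $|s+\lambda i2^{-j}|>\tau^{-j}$ for all integers $i$ with $|i|\le2^j$. Then the interval $\{t\in J:|s+\lambda g'(t)|\le\tau^{-j}\}$ contains no point where $g'\in2^{-j}\Z$. It therefore has length at most $\tau^j$, and $L(s,\lambda)\le2\tau^j$. At most
\[
(2^{j+1}+1)(2\tau^{-j}+1)\le9\tau^{-j(1+\alpha)}
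\]
integers $s$ violate the supposition. So the $k$-th largest of the numbers $L(s,\lambda)$, $s\in\Z$, is at most $Ck^{-1/(1+\alpha)}$. Use this bound for $|s|\le2|\lambda|+1$, and the bound $L(s,\lambda)\le2/|s|$ for the other $s$.
\end{proof}

\begin{lemma}\label{weak}
The $k$-th largest of the numbers $w(n)$, $n\in\Z^d\setminus\{0\}$, is at most $Ck^{-2/q}$.
\end{lemma}

\begin{proof}
Since $g'$ is monotone, van der Corput's first derivative test gives
\begin{equation}\label{vdc}
\Big|\int_Ja(t)e^{-2\pi i(st+\lambda g(t))}dt\Big|\le C\big(\|a\|_\infty+\operatorname{Var}a\big)L(s,\lambda).
\end{equation}
By the divergence theorem, with $\nu$ the outward normal,
\[
\hc(\xi)=\frac i{2\pi|\xi|^2}\int_{\partial\Omega}e^{-2\pi i\xi\cdot x}\,\xi\cdot\nu\,d\mathcal H^{d-1}.
\]
The half-spaces $\{\pm x_j>1\}$ cover $\partial\Omega$, and we insert a smooth partition of unity subordinate to them. By symmetry it suffices to consider a cutoff $\eta\in C_c^\infty(\{x_d>1\})$. In this half-space $\partial\Omega$ coincides with the graph
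\[
x_d=d+\tfrac12-\sum_{i<d}g(x_i),\qquad x'=(x_1,\dots,x_{d-1})\in J^{d-1},
\]
and $\nu\,d\mathcal H^{d-1}=(g'(x_1),\dots,g'(x_{d-1}),1)\,dx'$.

Write $\eta(x)=\int\widehat\eta(\zeta)e^{2\pi i\zeta\cdot x}d\zeta$. For fixed $\zeta$ and each component of $\nu$, the integral over $J^{d-1}$ is, up to a unimodular factor, a product of $d-1$ integrals as in \eqref{vdc}. They have $(s,\lambda)=(\xi_i,-\xi_d)$ and $\|a\|_\infty+\operatorname{Var}a\le C(1+|\zeta|)$. Since $\widehat\eta$ decays rapidly,
\[
|\hc(\xi)|\le\frac C{|\xi|}\sum_{j=1}^d\prod_{i\ne j}L(\xi_i,\xi_j).
\]
By the scaling property of $L$, the same bound holds for $r^d|\hc(r\xi)|$ when $0<r\le1$, and hence for $w(\xi)^{1/2}$.

It is now enough to prove that $u(n)=(1+|n_d|)^{-1}\prod_{i<d}L(n_i,n_d)$ exceeds $t$ for at most $Ct^{-q}$ values of $n$, when $0<t\le1$. By Lemma \ref{oneD}, for $1<p<1+\alpha$,
\[
\sum_{n'\in\Z^{d-1}}u(n',n_d)^p\le C_p(1+|n_d|)^{-1+d(1-p/q)}.
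\]
Fix $1<p_0<q<p_1<1+\alpha$ and let $R=t^{-q/d}$. Apply Chebyshev's inequality with $p_0$ for $|n_d|\le R$ and with $p_1$ for $|n_d|>R$. We get
\[
\#\{n:u(n)>t\}\le Ct^{-p_0}R^{d(1-p_0/q)}+Ct^{-p_1}R^{d(1-p_1/q)}=2Ct^{-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
We use the classical averaging over lattice points of rank one (see \cite[Ch.~5]{Nie}). Let $N$ be prime, choose $a$ uniformly in $\{0,\dots,N-1\}^d$, and put $z_j=ja/N$. Then $\E(n)=N$ if $N$ divides $n\cdot a$, and $\E(n)=0$ otherwise. For $n\notin N\Z^d$ the first case has probability $1/N$.

With probability at least $1/2$, $\E$ vanishes at the $\lfloor N/2\rfloor$ points of $\Z^d\setminus N\Z^d$ where $w$ is largest. By Lemma \ref{weak}, the expected contribution to \eqref{parseval} of the other points of this set is at most
\[
CN\sum_{k>N/2}k^{-2/q}\le CN^{2-2/q}.
\]
By Markov's inequality, for some $a$ the total contribution of $\Z^d\setminus N\Z^d$ is at most $CN^{2-2/q}$.

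Next, $\sum_{n\in N\Z^d\setminus\{0\}}w(n)$ is the mean square of
\[
N^{-d}\#\big(N^{-1}\Z^d\cap(x+r\Omega)\big)-r^d|\Omega|,
\]
and this difference is $O(1/N)$ because $\Omega$ is convex. So the frequencies in $N\Z^d$ contribute $O(1)$, and $\D(N)\le CN^{2-2/q}$ for prime $N$.

Finally, $\D^{1/2}$ is subadditive, as one sees by taking unions of point sets. Every $N\ge2$ is the sum of a prime and a non-negative integer smaller than $N/2$. Iterating and summing a geometric series gives the bound for all $N$.
\end{proof}

\section{Proof of Theorem \ref{examples}}

Let $k=d-2\ge1$, and write $x=(x',z)$ with $x'=(u,y)\in\R\times\R^k$. Define $p>2$ by $\frac1p=\frac12-\frac2{5k}$, and choose an even integer $\ell\ge4$ such that $\ell p$ is also an even integer. The function
\[
U(x')=\big(u^\ell+|y|^{\ell p}\big)^{1/\ell}
\]
is convex, is smooth away from the origin, and satisfies $U(tu,t^{1/p}y)=tU(u,y)$ for $t>0$. Let $\widetilde U$ be obtained from $U$ by exchanging the first two coordinates of $x'$.

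For $\varepsilon\in\{0,\frac1{20}\}$ put $R(z)=\frac12+\frac z{10}-\varepsilon|z|$. Let $M$ be the convolution of $\max(t_1,t_2,t_3)$ with a smooth even probability density supported in $[-10^{-3},10^{-3}]^3$, and define
\[
\Omega_\varepsilon=\Big\{x: M\big(|x'|-R(z),\ U(x')-3-z,\ \widetilde U(x')-3+z\big)\le0\Big\}.
\]
This is an intersection of three convex sets with its two rims rounded off. The function $M$ is smooth, convex, and non-decreasing in each variable. Also, $\frac1{20}\le R\le\frac45$ on $[-3,3]$, and $U,\widetilde U\le|x'|$ for $|x'|\le1$. It follows that $\Omega_\varepsilon$ is a convex body with these properties:
\begin{itemize}
\item near the pole $(0,-3)$ it is given by $z\ge U(x')-3$, and near the pole $(0,3)$ by $z\le3-\widetilde U(x')$;
\item for $|z|\le2$ it is given by $|x'|\le R(z)$;
\item its boundary is smooth, except at the poles and, if $\varepsilon>0$, along the edge $z=0$.
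\end{itemize}
By homogeneity, the horizontal section at a small distance $t$ from either pole has measure
\begin{equation}\label{section}
ct^{1+k/p}=ct^{\frac{d-1}2+\frac1{10}}.
\end{equation}
Thus both bodies violate (C) in the vertical direction $e_d$. The next lemma shows that in every other direction one of the two sides behaves well.

\begin{lemma}\label{sides}
Let $\varphi\in(0,\pi/2]$ be the angle between $\Theta$ and the $z$-axis. One of $\pm\Theta$ is the outward normal at a smooth point of $\partial\Omega_\varepsilon$ where the Gaussian curvature is at most $C$. If $d\ge4$, then also
\[
V(\Theta,h)+V(-\Theta,h)\ge ch^{(d+1)/2}\qquad\text{for }0<h\le c\varphi^k .
\]
\end{lemma}

\begin{proof}
The outward normals at the singular points form a compact set $Z\subset\Sigma_{d-1}$. It consists of the directions of $(se_1,-1)$ and $(se_2,1)$ with $|s|\le1$ and, if $\varepsilon>0$, of the directions of $(\eta,-1)$ with $\frac{20}3\le|\eta|\le20$. Hence $Z\cap(-Z)=\{\pm e_d\}$. If $\varphi$ is bounded away from $0$, one of $\pm\Theta$ is bounded away from $Z$. The corresponding boundary points stay in a compact subset of the smooth part of the boundary, and both assertions follow.

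Let $\varphi$ be small. We may assume that $\Theta$ is the direction of $(\eta,-1)$, with $\eta\ne0$. We may also assume $|\eta_1|\le|\eta_2|$, since otherwise we argue with $-\Theta$ and the upper pole. Then $\Theta\notin Z$, and $\eta=\nabla U(x')$ for a point $x'=(u,y)\ne0$ near the origin. Put $t=U(x')$.

At every point other than the origin, differentiation and homogeneity give
\begin{gather*}
U_u=(u/U)^{\ell-1},\qquad 0\le U_{uu}\le(\ell-1)(u/U)^{\ell-2}U^{-1},\\
|\nabla_yU|\le CU^{1-1/p},\qquad\|D_y^2U\|\le CU^{1-2/p}=CU^{4/(5k)}.
\end{gather*}
At $x'$ we have $|U_u|\le|\nabla_yU|$. Hence $\varphi\le Ct^{1-1/p}$ and $|u/t|^{\ell-1}\le Ct^{1/2}$, so that $|u/t|^{\ell-2}\le Ct^{1/5}$. Therefore
\begin{equation}\label{hess}
U_{uu}\le Ct^{-4/5},\qquad\|D_y^2U\|\le Ct^{4/(5k)}.
\end{equation}
Hadamard's inequality gives $\det D^2U(x')\le C$, which proves the first assertion.

Now let $h\le t^{7/5}$. For a small constant $c_0$, consider the set $B$ of points $x'+(\Delta u,\Delta y)$ with
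\[
|\Delta u|\le c_0h^{1/2}t^{2/5},\qquad|\Delta y|\le c_0h^{1/2}t^{-2/(5k)}.
\]
Its measure is $ch^{(d-1)/2}$. On $B$ we have $|\Delta u|\le c_0t^{11/10}$ and $|\Delta y|\le c_0t^{1/p}$. It follows that $t/2\le U\le2t$ on $B$, and that \eqref{hess} holds throughout $B$, with a constant independent of $c_0$.

Since $D^2U$ is positive semidefinite, Taylor's formula shows that on $B$ the function $U$ exceeds its tangent plane at $x'$ by at most $Cc_0^2h\le h/2$. The region over $B$ between the heights $h/2$ and $h$ above this plane lies in the cap, so $V(\Theta,h)\ge ch^{(d+1)/2}$. Finally,
\[
t^{7/5}\ge c\varphi^{14k/(5k+4)}\ge c\varphi^k\qquad\text{when }k\ge2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
By the first assertion of Lemma \ref{sides} and the area formula for the Gauss map, $\Omega_0$ satisfies (S). The measure of its horizontal sections is a smooth function of $z\in(-3,3)$, and near the endpoints it is given by \eqref{section}. Hence
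\[
|\widehat{\chi_{\Omega_0}}(se_d)|\le C|s|^{-\frac{d+1}2-\frac1{10}},\qquad w(\rho e_d)\le C\rho^{-d-1-\frac15}.
\]
So (F) fails, and by Theorem \ref{main} so does (D).

Now let $d\ge4$ and $\Omega=\Omega_{1/20}$. We show that $w(\rho\Theta)\ge c\rho^{-d-1}$ for all $\Theta$ and $\rho\ge1$, which gives (F) and hence (D). Theorem \ref{caps} proves this when $\rho$ is bounded and, by Lemma \ref{sides}, also when $\rho^{-1}\le c\varphi^k$. We may therefore assume that $\rho$ is large, $\rho\varphi^k\le C$, and $\Theta=(\Theta',\cos\varphi)$. In this range the edge supplies the lower bound. Put $X=1+\rho\varphi$, so that
\begin{equation}\label{X}
X\le C\rho^{1-1/k}.
\end{equation}

Take $\omega\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $s\in[\rho/2,3\rho/4]$ let
\begin{equation}\label{f}
f(s)=\int_\Omega\omega(x\cdot\Theta)e^{-2\pi is\Theta\cdot x}dx=\int_\R\widehat\omega(v)\,\hc\big((s-v)\Theta\big)\,dv .
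\end{equation}
On $\Omega$, the function $\omega(x\cdot\Theta)-\omega(z)$ is supported in $\frac14\le|z|\le\frac32$. Substituting $x'=R(z)x''$ and integrating by parts in $z$, we see that replacing $\omega(x\cdot\Theta)$ by $\omega(z)$ changes $f(s)$ by $O(\rho^{-A})$, for every $A$. After this replacement the integral is $\widehat\Phi(\lambda)$, where $\lambda=s\cos\varphi$ and
\[
\Phi(z)=\omega(z)G(R(z)),\qquad G(r)=\int_{|x'|\le r}e^{-2\pi is\Theta'\cdot x'}dx'.
\]
We have $G'(r)=r^k\widehat\mu(rs\Theta')$, where $\mu$ is the surface measure on the unit sphere of $\R^{k+1}$. The standard estimates for Bessel functions give $|G^{(j)}(r)|\le C_jX^{j-1-k/2}$ for $j\ge0$ and $\frac1{20}\le r\le1$.

The function $\Phi$ is continuous and is smooth on each side of $0$. The jump of $\Phi'$ at $0$ is $-\frac1{10}G'(\frac12)$. Integrate by parts $k+2$ times on each half-line. The jumps of $\Phi^{(j)}$ with $j\ge2$ contribute $O\big(\rho^{-2}X^{-k/2}(X/\rho)^{j-1}\big)$, and the remainder is $O\big(\rho^{-1}X^{-k/2}(X/\rho)^{k+1}\big)$. By \eqref{X},
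\[
|f(s)|=c\lambda^{-2}|\widehat\mu(s\Theta'/2)|+O\big(\rho^{-2-1/k}X^{-k/2}\big).
\]
The mean of $|\widehat\mu(s\Theta'/2)|^2$ over $s\in[\rho/2,3\rho/4]$ is at least $cX^{-k}$. For large $X$ this follows from the asymptotics of Bessel functions. For bounded $X$ it follows by compactness, since $\widehat\mu$ is radial and analytic and $\widehat\mu(0)\ne0$. Using \eqref{X} once more,
\[
\int_{\rho/2}^{3\rho/4}|f(s)|^2ds\ge c\rho^{-3}X^{-k}\ge c\rho^{-k-2}=c\rho^{-d}.
\]
In the last integral of \eqref{f}, the range $|v|>\rho/4$ contributes $O(\rho^{-A})$. Minkowski's inequality then gives $\int_{\rho/4}^\rho|\hc(s\Theta)|^2ds\ge c\rho^{-d}$, and therefore $w(\rho\Theta)\ge c\rho^{-d-1}$.
\end{proof}

The Fourier estimates of the last two sections are preserved when the bodies are shrunk. So the examples in Theorems \ref{holder} and \ref{examples} may be taken to have diameter less than $1$.

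\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, \emph{Irregularities of distribution. I}, Acta Math. 159 (1987), 1--49.

\bibitem{BC} J. Beck, W. W. L. Chen, \emph{Irregularities of Distribution}, Cambridge University Press, 1987.

\bibitem{Ber} T. Beretti, \emph{Polynomial-order oscillations in geometric discrepancy}, arXiv:2601.02335.

\bibitem{BG} T. Beretti, L. Gennaioli, \emph{Fourier transform of BV functions and applications}, arXiv:2407.13347.

\bibitem{BBM} R. Bramati, L. Brandolini, A. Monguzzi, \emph{Discrepancy estimates for multi-dimensional non-smooth convex bodies: a case study}, arXiv:2606.07028.

\bibitem{BCT} L. Brandolini, L. Colzani, G. Travaglini, \emph{Irregularities of distribution and Fourier transforms of multi-dimensional convex bodies}, arXiv:2503.00973.

\bibitem{BT} L. Brandolini, G. Travaglini, \emph{Irregularities of distribution and geometry of planar convex sets}, Adv. Math. 396 (2022), 108162.

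\bibitem{BNW} J. Bruna, A. Nagel, S. Wainger, \emph{Convex hypersurfaces and Fourier transforms}, Ann. of Math. 127 (1988), 333--365.

\bibitem{CMS} B. Chazelle, J. Matou\v{s}ek, M. Sharir, \emph{An elementary approach to lower bounds in geometric discrepancy}, Discrete Comput. Geom. 13 (1995), 363--381.

\bibitem{Dr1} M. Drmota, \emph{Irregularities of distribution and convex sets}, Grazer Math. Ber. 318 (1993), 9--16.

\bibitem{Dr2} M. Drmota, \emph{Irregularities of distributions with respect to polytopes}, Mathematika 43 (1996), 108--119.

\bibitem{Gal} B. Galerne, \emph{Computation of the perimeter of measurable sets via their covariogram. Applications to random sets}, Image Anal. Stereol. 30 (2011), 39--51.

\bibitem{Gut} C. E. Guti\'errez, \emph{The Monge--Amp\`ere Equation}, Birkh\"auser, 2001.

\bibitem{Her} F. Hernandez, \emph{Properties of a Hilbertian norm for perimeter}, arXiv:1709.08262.

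\bibitem{Leb} V. Lebedev, \emph{On the Fourier transform of the characteristic functions of domains with $C^1$-smooth boundary}, arXiv:1201.0408.

\bibitem{Mon} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, American Mathematical Society, 1994.

\bibitem{Nie} H. Niederreiter, \emph{Random Number Generation and Quasi-Monte Carlo Methods}, SIAM, 1992.

\bibitem{Roth} K. F. Roth, \emph{On irregularities of distribution}, Mathematika 1 (1954), 73--79.

\bibitem{Sch} W. M. Schmidt, \emph{Irregularities of distribution. IV}, Invent. Math. 7 (1969), 55--82.

\bibitem{Schn} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
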